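# $M$-ideals of compact operators between arbitrary Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pairs of Banach spaces for which $\mathcal K(X,Y)$ is an $M$-ideal in $\mathcal L(X,Y)$, with no assumption on either space. This happens if and only if every contraction $T\colon X\to Y$ has property $(M^*)$ and can be approximated pointwise by compact operators $K$ with $\|Kx\|\le\|Tx\|+\varepsilon\|x\|$. The case $X=Y$ is the theorem of Kalton and Werner. In that case we also show that the metric compact approximation property can be replaced by the $\lambda$-bounded one for any $\lambda<2$, but not for $\lambda=2$. Finally we construct subspaces $X$ of $c_0$ and of $\ell_p$, $1<p<\infty$, $p\ne2$, which fail the approximation property although $\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$, and we solve two problems of Kalton and Werner on Hardy spaces and Schatten classes.

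## 1. Introduction

A closed subspace $J$ of a Banach space $Z$ is an $M$-ideal, in the sense of Alfsen and Effros [1], if $Z^*=J^\perp\oplus_1V$ for some subspace $V$. The standard reference is [8]. A central problem of the theory is to decide when the compact operators $\mathcal K(X,Y)$ form an $M$-ideal in the bounded operators $\mathcal L(X,Y)$.

For $X=Y$ the answer involves two notions of Kalton [11]. A space has property $(M)$ if, for each weakly null sequence $(x_n)$, the number $\limsup\|x+x_n\|$ depends only on $\|x\|$. Property $(M^*)$ is the weak$^*$ analogue in the dual. Kalton and Werner [12] proved for separable $X$ that $\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$ if and only if $X$ has $(M)$, contains no copy of $\ell_1$, and has the metric compact approximation property. They showed that the first two conditions together amount to $(M^*)$. Lima [13] found another approach, Oja [18] removed the separability assumption, and Nygaard and Põldvere [17] gave a direct nonseparable proof.

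Less is known for two spaces. Operator versions of $(M)$ and $(M^*)$ characterize the $M$-ideal property if $X$, respectively $Y$, has a shrinking compact approximating sequence with $\|Id-2K_n\|\to1$; see [12, Th. 2.3] and [9, Props. 3.1 and 3.2], and [7] for recent applications. The integral formula on which [17] rests is proved when $Y^*$ has the Radon–Nikodým property.

Our main result needs no such hypothesis. Section 2 turns property $(M^*)$ of an operator into a semicontinuity statement. In Section 3 we use this to prove the following (Theorem 3.2).

*For arbitrary Banach spaces $X$ and $Y$, $\mathcal K(X,Y)$ is an $M$-ideal in $\mathcal L(X,Y)$ if and only if every contraction $T\colon X\to Y$ has $(M^*)$ and is the pointwise limit of a net of compact operators with $\|K_\alpha x\|\le\|Tx\|+\varepsilon_\alpha\|x\|$ for all $x$, where $\varepsilon_\alpha\to0$.*

For $T=Id$ the second condition is the metric compact approximation property. The condition can be omitted if $Y$ has that property or if $X^*$ has the approximation property (Corollary 3.7). The more literal extensions of the Kalton–Werner theorem are false. One cannot replace $(M^*)$ by $(M)$ and the absence of $\ell_1$ (Example 2.4), and it is not enough to ask that $\|K_\alpha\|\le\|T\|$ (Remark 4.4).

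Section 4 weakens the hypothesis of the Kalton–Werner theorem itself. *It suffices that $X$ have $(M)$, contain no copy of $\ell_1$, and have the $\lambda$-bounded compact approximation property for some $\lambda<2$, and this fails for $\lambda=2$* (Theorem 4.2 and Proposition 4.3). The earlier results for $1<\lambda<2$ known to us assume that the approximating operators commute [6], [19]. The counterexample is a renorming of a space of Johnson and Schechtman [10], for which the constants $8$ and $6$ were obtained in [4] and [22].

In Section 5 we show that compact operators cannot be replaced by finite-rank operators in these characterizations. Willis [21] found spaces with the metric compact approximation property that fail the approximation property, among them quotients of subspaces of $L_p$. Starting from his construction we find such spaces inside $\ell_p$ and $c_0$ (Theorem 5.2). Section 6 answers Problems 7.3 and 7.4 of [12] in the negative, and Section 7 lists two questions.

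Scalars are real or complex, and $B_X$ is the closed unit ball of $X$. We say that $X$ has the $\lambda$-bounded compact approximation property if $Id$ is a pointwise limit of a net of compact operators of norm at most $\lambda$; "metric" means $\lambda=1$. The functional $S\mapsto\langle x^{**},S^*y^*\rangle$ is denoted by $x^{**}\otimes y^*$. Results of [12] are numbered as in its arXiv version.

## 2. Property $(M^*)$ and semicontinuity

We recall the operator properties from [12]; see also [9].

**Definition 2.1.** Let $T\colon X\to Y$ be a contraction.

(a) $T$ has *property $(M)$* if $\limsup\|y+Tx_n\|\le\limsup\|x+x_n\|$ whenever $\|y\|\le\|x\|$ and $(x_n)$ is a weakly null sequence in $X$.

(b) $T$ has *property $(M^*)$* if $\limsup\|x^*+T^*y_\alpha^*\|\le\limsup\|y^*+y_\alpha^*\|$ whenever $\|x^*\|\le\|y^*\|$ and $(y^*_\alpha)$ is a bounded weak$^*$-null net in $Y^*$.

If $Y$ is separable, sequences suffice in (b).

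Let $\Delta=B_{X^{**}}\times B_{Y^*}$, a compact space for the product of the weak$^*$ topologies. For $\omega=(x^{**},y^*)\in\Delta$ and $T\in\mathcal L(X,Y)$ put
$$
N(\omega)=\|x^{**}\|\,\|y^*\|,\qquad \widehat T(\omega)=\langle x^{**},T^*y^*\rangle .
$$
Then $|\widehat T|\le\|T\|N$, and $\widehat K$ is continuous if $K$ is compact. The function $N$ is the supremum of the functions $\operatorname{Re}\widehat S$ with $S$ a rank-one contraction, so it is lower semicontinuous.

The next lemma says that the discontinuities of $N$ control those of $\widehat T$. It is close to the reformulation of $(M^*)$ in [17]. For an earlier use of semicontinuity in $M$-ideal theory see [5].

**Lemma 2.2.** *Let $T$ be a contraction with $(M^*)$. If $\omega_\alpha\to\omega$ in $\Delta$, then*
$$
\limsup|\widehat T(\omega_\alpha)-\widehat T(\omega)|\le\limsup N(\omega_\alpha)-N(\omega).\tag{1}
$$
*In particular $\widehat T$ is a Borel function.*

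*Proof.* Write $\omega_\alpha=(x_\alpha^{**},y_\alpha^*)$ and $\omega=(x^{**},y^*)$. Pass to a subnet along which $\|x_\alpha^{**}\|\to a$, $\|y_\alpha^*\|\to b$ and $\widehat T(\omega_\alpha)-\widehat T(\omega)\to d$, where $|d|$ is the left side of (1). Since $\langle x_\alpha^{**},T^*y^*\rangle\to\widehat T(\omega)$, property $(M^*)$ gives
$$
|\langle x^{**},x^*\rangle+d|=\lim|\langle x_\alpha^{**},x^*+T^*(y_\alpha^*-y^*)\rangle|\le ab
$$
whenever $\|x^*\|\le\|y^*\|$. Taking the supremum over $x^*$ we get $N(\omega)+|d|\le ab$, which proves (1).

Applied to subnets along which $N$ converges, (1) shows that $N+\operatorname{Re}(\theta\widehat T)$ is lower semicontinuous for $|\theta|=1$. Hence $\widehat T$ is Borel. $\square$

**Lemma 2.3.** *A contraction $T\colon X\to Y$ with $(M^*)$ has $(M)$. The converse holds if $X$ is reflexive.*

*Proof.* Assume $(M^*)$, and let $x,y,(x_n)$ be as in Definition 2.1(a), scaled so that $x+x_n\in B_X$. Choose $y_n^*\in B_{Y^*}$ norming $y+Tx_n$. Take a subnet along which $\|y+Tx_n\|$ tends to its upper limit and $y_n^*$ tends weak$^*$ to some $y^*$. Then (1), applied to $(x+x_n,y_n^*)$, yields
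$$
\limsup\|y+Tx_n\|\le|\langle y,y^*\rangle|+\limsup\|x+x_n\|-\|x\|\,\|y^*\|\le\limsup\|x+x_n\|.
$$

Now let $X$ be reflexive and assume $(M)$. With the data of Definition 2.1(b) put
$$
s=\limsup\|x^*+T^*y_\alpha^*\|,\qquad r=\limsup\|y^*+y_\alpha^*\|.\tag{2}
$$
Along a subnet there are $x_\alpha\in B_X$, converging weakly to some $x$, with $\langle x_\alpha,x^*+T^*y_\alpha^*\rangle\to s$. Thus $s=\langle x,x^*\rangle+d$, where
$$
d=\lim\langle Tx_\alpha,y_\alpha^*\rangle=\lim\langle T(x_\alpha-x),y^*+y_\alpha^*\rangle .
$$
If $\|y\|\le\|x\|$, then $\limsup\|y+T(x_\alpha-x)\|\le1$. Otherwise $x$ would lie in the weak closure of $\{u\in B_X:\|y+T(u-x)\|\ge1+\delta\}$ for some $\delta>0$. By the Eberlein–Šmulian theorem it would be the weak limit of a sequence from this set, contrary to $(M)$.

Hence $|\langle y,y^*\rangle+d|\le r$ for all such $y$, and so $s\le\|x\|\,\|y^*\|+|d|\le r$. $\square$

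For the identity of a separable space, reflexivity can be weakened to the absence of $\ell_1$ [12, Th. 3.6]. This is not so for two spaces.

**Example 2.4.** Let $J$ be the James space, realized as the completion of $c_{00}$ under
$$
\|x\|^2=\sup\sum_j\Big|\sum_{i\in I_j}x(i)\Big|^2,
$$
the supremum being taken over finite families of disjoint intervals. It has a monotone basis and a separable dual. Successive blocks satisfy $\|u+v\|^2\ge\|u\|^2+\|v\|^2$, so every contraction from $J$ to $\ell_2$ has $(M)$. But if $T\colon J\to\ell_2$ is the formal identity and $x^*$ is the summing functional, then $\|T\|=\|x^*\|=1$ and
$$
\|x^*+T^*e_n\|=2>\sqrt2=\|e_1+e_n\|_2\qquad(n\ge2).
$$
Thus $T$ fails $(M^*)$. By Theorem 3.2 below, $\mathcal K(J,\ell_2)$ is not an $M$-ideal in $\mathcal L(J,\ell_2)$.

## 3. $M$-ideals of compact operators between two spaces

The following is our operator version of the metric compact approximation property.

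**Definition 3.1.** An operator $T\colon X\to Y$ has *property $(D)$* (dominated approximation) if for every finite set $A\subset X$ and every $\varepsilon>0$ there is $K\in\mathcal K(X,Y)$ such that
$$
\|Kx-Tx\|\le\varepsilon\quad(x\in A),\qquad \|Kx\|\le\|Tx\|+\varepsilon\|x\|\quad(x\in X).
$$

This property passes to scalar multiples. In this section $\mathcal K=\mathcal K(X,Y)$.

**Theorem 3.2.** *Let $X$ and $Y$ be Banach spaces, and let $\mathcal L$ be a closed subspace of $\mathcal L(X,Y)$ containing $\mathcal K$. The following conditions are equivalent.*

(i) *$\mathcal K$ is an $M$-ideal in $\mathcal L$.*

(ii) *Every contraction in $\mathcal L$ has $(M^*)$ and $(D)$.*

The proof consists of four lemmas. If every contraction in $\mathcal L$ has $(M^*)$, then by Lemma 2.2 each scalar Radon measure $\nu$ on $\Delta$ defines a functional
$$
v_\nu(T)=\int\widehat T\,d\nu
$$
on $\mathcal L$. These functionals form a linear subspace $V$ of $\mathcal L^*$. We show that (i) and (ii) are both equivalent to:

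(iii) *Every contraction in $\mathcal L$ has $(M^*)$, and $V\cap\mathcal K^\perp=\{0\}$.*

Note that $V\cap\mathcal K^\perp=\{0\}$ holds as soon as
$$
\inf_{K\in\mathcal K}\int|\widehat T-\widehat K|\,d\mu=0\tag{3}
$$
for every contraction $T\in\mathcal L$ and every Radon probability $\mu$ on $\Delta$. We shall also use that integration against $\mu$ commutes with suprema of bounded, upward directed families of continuous functions.

**Lemma 3.3.** (i) *implies* (iii).

*Proof.* Write $\mathcal L^*=\mathcal K^\perp\oplus_1V_0$. The functional $x^{**}\otimes y^*$ has norm $\|x^{**}\|\,\|y^*\|$ both on $\mathcal K$ and on $\mathcal L$. Therefore it belongs to $V_0$.

Let $T\in\mathcal L$ be a contraction. Take the data of Definition 2.1(b), with $r$ and $s$ as in (2). Along a subnet choose $x_\alpha\in B_X$ such that $\langle x_\alpha,x^*+T^*y_\alpha^*\rangle\to s$, $x_\alpha\to x^{**}$ weak$^*$ in $X^{**}$, and $x_\alpha\otimes y_\alpha^*\to\psi$ weak$^*$ in $\mathcal L^*$. Then $\psi\in\mathcal K^\perp$, and $x^{**}\otimes y^*+\psi$ is the weak$^*$ limit of $x_\alpha\otimes(y^*+y_\alpha^*)$. Hence
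$$
s=\langle x^{**},x^*\rangle+\psi(T)\le\|x^{**}\otimes y^*\|+\|\psi\|=\|x^{**}\otimes y^*+\psi\|\le r.
$$
So $T$ has $(M^*)$.

To prove (3), let $\varepsilon>0$. Choose rank-one contractions $S_1,\dots,S_m$ such that $g=\max_j\operatorname{Re}\widehat S_j$ satisfies $\int(N-g)\,d\mu<\varepsilon$. By the $n$-ball property of $M$-ideals [8, Th. I.2.2] there is $K\in\mathcal K$ with
$$
\|\theta(T-K)+S_j\|\le1+\varepsilon
$$
for all $j$ and all scalars $\theta$ with $\theta^4=1$. For these $\theta$ it follows that $\operatorname{Re}\theta(\widehat T-\widehat K)\le N-g+\varepsilon$. Thus $|\widehat T-\widehat K|\le2(N-g+\varepsilon)$, and the integral in (3) is at most $4\varepsilon$. $\square$

In the next proof we represent functionals by measures on the closure of the elementary tensors, as Nygaard and Põldvere do in [17].

**Lemma 3.4.** (iii) *implies* (i).

*Proof.* Let $\Omega$ be the closure in $\Delta\times(B_{\mathcal L^*},w^*)$ of
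$$
\{((x,y^*),x\otimes y^*):x\in B_X,\ y^*\in B_{Y^*}\}.
$$
If $(\omega,f)\in\Omega$, then $f(K)=\widehat K(\omega)$ for $K\in\mathcal K$ by continuity. By (1),
$$
|f(T)-\widehat T(\omega)|\le(1-N(\omega))\|T\|\qquad(T\in\mathcal L).\tag{4}
$$

Let $\varphi\in\mathcal L^*$ have norm one. The functionals $x\otimes y^*$ above form a balanced norming set, so their weak$^*$-closed convex hull is $B_{\mathcal L^*}$. Hence there is a Radon probability $\rho$ on $\Omega$ with $\varphi(T)=\int f(T)\,d\rho(\omega,f)$ for all $T\in\mathcal L$. Let $\mu$ be its image on $\Delta$, and put $a=\int N\,d\mu$. Then $\|v_\mu\|\le a$ and $\varphi-v_\mu\in\mathcal K^\perp$, and (4) gives $\|\varphi-v_\mu\|\le1-a$.

Thus every $\varphi\in\mathcal L^*$ can be written as $v+\psi$ with $v\in V$, $\psi\in\mathcal K^\perp$ and $\|\varphi\|=\|v\|+\|\psi\|$. Since $V\cap\mathcal K^\perp=\{0\}$, we have $\mathcal L^*=\mathcal K^\perp\oplus_1V$. $\square$

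**Lemma 3.5.** (iii) *implies* (ii).

*Proof.* Give $\mathcal L$ the locally convex topology $\sigma$ defined by the seminorms $|v(S)|$, $v\in V$, and $\|Sx\|$, $x\in X$. A $\sigma$-continuous functional is the sum of an element of $V$ and finitely many functionals $x\otimes y^*$, so it lies in $V$. By (iii) and the Hahn–Banach theorem, $\mathcal K$ is $\sigma$-dense in $\mathcal L$.

Fix $T\in\mathcal L$, a finite set $A\subset X$ and $\varepsilon>0$. Then $T$ is in the $\sigma$-closure of the convex set
$$
\mathcal C=\{K\in\mathcal K:\|Kx-Tx\|<\varepsilon\text{ for }x\in A\}.
$$
The function $h(x^{**},y^*)=\|T^{**}x^{**}\|$ is lower semicontinuous on $\Delta$. Therefore
$$
G=\{g\in C(\Delta;\mathbb R):g<h+\varepsilon\text{ on }\Delta\}
$$
is open and convex. It suffices to find $K\in\mathcal C$ with $\operatorname{Re}\widehat K\in G$, because then $\|Kx\|\le\|Tx\|+\varepsilon$ on $B_X$.

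If there is no such $K$, separation gives a nonzero real Radon measure $\mu$ with
$$
\int g\,d\mu\le\int\operatorname{Re}\widehat K\,d\mu\qquad(g\in G,\ K\in\mathcal C).
$$
Since $G$ is stable under subtraction of nonnegative continuous functions, $\mu$ is positive, and we may assume it is a probability. Take the supremum over $g$ and let $K$ tend to $T$ for $\sigma$. We obtain
$$
\int h\,d\mu+\varepsilon\le\int\operatorname{Re}\widehat T\,d\mu .
$$
This is impossible, since $|\widehat T|\le h$. $\square$

It remains to pass from pointwise approximation on $X$ to approximation in mean on $\Delta$. Domination only gives information on the range of the operator, so we first enlarge the range by a compact perturbation.

**Lemma 3.6.** (ii) *implies* (iii).

*Proof.* We may assume that $X$ is infinite-dimensional, since otherwise $\mathcal K=\mathcal L$. Let $T\in\mathcal L$ be a contraction, $\mu$ a Radon probability on $\Delta$, and $\varepsilon>0$. We prove (3).

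By Lusin's theorem there is a compact set $C\subset\Delta$ with $\mu(C)>1-\varepsilon$ on which $\|x^{**}\|$ and $\|y^*\|$ are continuous. By compactness there is a finite-dimensional subspace $F\subset Y$ such that
$$
\|y^*\|\le\|y^*|_F\|+\varepsilon\qquad\text{for all }(x^{**},y^*)\in C.\tag{5}
$$

Take a projection $P$ of $X$ onto a subspace $E$ with $\dim E=\dim F$, and a linear surjection $J\colon E\to F$ with $\|JP\|\le\frac13$. By $(D)$ there is $K'\in\mathcal K$ with $\|K'\|\le\frac43$ and $\|(T-K')P\|\le\frac13$. Put
$$
R=(T-K')(Id-P)+JP.
$$
Then $T-R$ is compact, $\|R\|\le3$, and $F\subset R(X)$. In particular $R\in\mathcal L$, so $R/3$ has $(M^*)$ and $(D)$. Choose a net $(K_\alpha)$ in $\mathcal K$ converging pointwise to $R$, with
$$
\|K_\alpha x\|\le\|Rx\|+\varepsilon_\alpha\|x\|\quad(x\in X),\qquad 1\ge\varepsilon_\alpha\to0 .
$$
We claim that
$$
\limsup_\alpha\ \sup_C|\widehat K_\alpha-\widehat R|\le3\varepsilon.\tag{6}
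$$

Pass to a subnet and choose $\omega_\alpha=(x_\alpha^{**},y_\alpha^*)\in C$ such that $|\widehat K_\alpha(\omega_\alpha)-\widehat R(\omega_\alpha)|$ tends to the left side of (6) and $\omega_\alpha\to\omega=(x^{**},y^*)\in C$. Since $N(\omega_\alpha)\to N(\omega)$, Lemma 2.2 gives
$$
\widehat R(\omega_\alpha)\to\widehat R(\omega).\tag{7}
$$

The functional $(Rx,x)\mapsto\langle K_\alpha x,y_\alpha^*\rangle$, defined on a subspace of $Y\times X$, is dominated by the seminorm $(y,x)\mapsto\|y_\alpha^*\|\,\|y\|+\varepsilon_\alpha\|x\|$. Extending it by the Hahn–Banach theorem, we find $z_\alpha^*\in Y^*$ with
$$
\|z_\alpha^*\|\le\|y_\alpha^*\|,\qquad\|K_\alpha^*y_\alpha^*-R^*z_\alpha^*\|\le\varepsilon_\alpha.\tag{8}
$$
We may assume that $z_\alpha^*\to z^*$ weak$^*$. For every $x\in X$,
$$
\langle Rx,z^*\rangle=\lim\langle K_\alpha x,y_\alpha^*\rangle=\langle Rx,y^*\rangle .
$$
So $R^*z^*=R^*y^*$. In particular $z^*$ and $y^*$ agree on $F$, and (5) gives $\|z^*\|\ge\|y^*\|-\varepsilon$.

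The points $\omega_\alpha'=(x_\alpha^{**},z_\alpha^*)$ converge to $\omega'=(x^{**},z^*)$, and we have shown that
$$
\widehat R(\omega')=\widehat R(\omega),\qquad\limsup N(\omega_\alpha')\le N(\omega)\le N(\omega')+\varepsilon .
$$
By Lemma 2.2, $\limsup|\widehat R(\omega_\alpha')-\widehat R(\omega)|\le3\varepsilon$. By (8), $|\widehat K_\alpha(\omega_\alpha)-\widehat R(\omega_\alpha')|\le\varepsilon_\alpha$. Together with (7) this proves (6).

Since $\|R-K_\alpha\|\le7$, we get $\int|\widehat R-\widehat K_\alpha|\,d\mu\le4\varepsilon+7\varepsilon$ for large $\alpha$. As $T-R$ is compact, (3) follows. $\square$

This completes the proof of Theorem 3.2.

If $X=Y$ has $(M^*)$, then so does every contraction on $X$ (see [8, Sect. VI.4]). Thus the next corollary contains [12, Th. 3.7] and its nonseparable version.

We need the theorem of Phillips and Grothendieck that a finite Radon measure for the weak topology of a Banach space $Z$ is Radon for the norm topology [3, 466A]. It has the following consequence. Let $\nu$ be a Radon measure on $\Delta$. Let $u\colon\Delta\to Z$ be bounded, and weakly continuous on compact sets whose complements have arbitrarily small $|\nu|$-measure. Then $u$ is Bochner integrable, and hence
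$$
u=\sum_nz_n\chi_{A_n}\quad\text{a.e.},\qquad\sum_n\|z_n\|\,|\nu|(A_n)<\infty,\tag{9}
$$
for suitable $z_n\in Z$ and Borel sets $A_n$.

**Corollary 3.7.** *Suppose that $Y$ has the metric compact approximation property or that $X^*$ has the approximation property. Then $\mathcal K(X,Y)$ is an $M$-ideal in $\mathcal L(X,Y)$ if and only if every contraction $T\colon X\to Y$ has $(M^*)$.*

*Proof.* Only sufficiency needs proof. In the first case the operators $ST$, with $S$ a compact contraction on $Y$, show that $T$ has $(D)$.

In the second case we check (iii). Let $v_\nu\in\mathcal K^\perp$ and let $T$ be a contraction. Applying (1) with a constant first coordinate, we see that $u(x^{**},y^*)=T^*y^*$ is weakly continuous on every set on which $\|y^*\|$ is continuous. By Lusin's theorem and (9),
$$
v_\nu(TS)=\sum_n\langle x_n^{**},S^*x_n^*\rangle\qquad(S\in\mathcal L(X)),
$$
where $\sum\|x_n^{**}\|\,\|x_n^*\|<\infty$. This expression vanishes when $S$ has rank one, so $\sum\langle x_n^{**},x^*\rangle x_n^*=0$ for every $x^*$. Grothendieck's criterion [15, Th. 1.e.4] now gives $v_\nu(T)=\sum\langle x_n^{**},x_n^*\rangle=0$. $\square$

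For a reflexive domain we obtain the two-space form of [12, Cor. 3.14].

**Corollary 3.8.** *Let $X$ be reflexive and $Y$ arbitrary. Then $\mathcal K(X,Y)$ is an $M$-ideal in $\mathcal L(X,Y)$ if and only if every contraction has $(M)$ and $\mathcal K(X,Y)$ is dense in $\mathcal L(X,Y)$ for uniform convergence on compact sets. The density condition holds if $X$ or $Y$ has the compact approximation property.*

*Proof.* Necessity follows from Theorem 3.2 and Lemma 2.3. For sufficiency, Lemma 2.3 gives $(M^*)$. By (9), applied to $u(x,y^*)=x$, every $v\in V$ has the form $\sum x_n\otimes y_n^*$ with $\sum\|x_n\|\,\|y_n^*\|<\infty$. Such functionals are continuous for uniform convergence on compact sets, so (iii) holds. $\square$

For an application, recall from [12, Cor. 2.4] that for $1<p<\infty$ the space $\mathcal K(\ell_p,Y)$ is an $M$-ideal in $\mathcal L(\ell_p,Y)$ if and only if
$$
\limsup\|y+Te_n\|^p\le\|y\|^p+\|T\|^p\qquad(y\in Y,\ T\in\mathcal L(\ell_p,Y)).\tag{10}
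$$
For $p\ge2$ this holds for $L_p$ and for the Schatten class $c_p$ [12, Props. 2.5 and 2.6].

**Corollary 3.9.** *Let $1<p<\infty$. If $Y$ has the compact approximation property and satisfies* (10)*, then $\mathcal K(X,Y)$ is an $M$-ideal in $\mathcal L(X,Y)$ for every closed subspace $X$ of $\ell_p$.*

*Proof.* We verify $(M)$ for a contraction $T$ as in [12, Cor. 2.4]. In Definition 2.1(a) we may assume that all limits exist and that $\|x_n\|\to1$. Given $\eta>0$, there is $\Phi\colon\ell_p\to X$ of norm at most $1+\eta$ that maps $(e_n)$ to a subsequence of $(x_n)$. By (10) for $T\Phi$,
$$
\lim\|y+Tx_n\|^p\le\|x\|^p+(1+\eta)^p.
$$
Since $\lim\|x+x_n\|^p=\|x\|^p+1$, the operator $T$ has $(M)$. Now apply Corollary 3.8. $\square$

## 4. Implications of the bounded compact approximation property

We return to a single space. If $X$ is an $M$-ideal in $X^{**}$, then $X^{***}=X^*\oplus_1X^\perp$ and $X^*$ has the Radon–Nikodým property [8, Prop. III.1.2 and Th. III.3.1]. Subspaces of $c_0$ are examples.

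In the next lemma an iteration replaces the commutativity used in [6] and [19]. The last step of the proof is due to Godefroy and Saphar [6].

**Lemma 4.1.** *Let $X$ be an $M$-ideal in $X^{**}$ with the $\lambda$-bounded compact approximation property, where $1\le\lambda<2$. Then $X$ has the metric compact approximation property.*

*Proof.* Let $K_\alpha\to Id$ pointwise, with $K_\alpha$ compact and $\|K_\alpha\|\le\lambda$. After passing to a subnet, $K_\alpha^*x^*$ converges weak$^*$ in $X^{***}$ to some $Ux^*$ for every $x^*\in X^*$. Since $Ux^*-x^*\in X^\perp$,
$$
\|Ux^*-x^*\|=\|Ux^*\|-\|x^*\|\le(\lambda-1)\|x^*\|.\tag{11}
$$

Fix $\gamma$ with $\lambda-1<\gamma<1$. Let $x_1^*,\dots,x_m^*\in rB_{X^*}$, where $r>0$. By (11), the net $(K_\alpha^*x_i^*-x_i^*)_{i\le m}$ in $\ell_\infty^m(X^*)$ has a weak$^*$ limit of norm at most $(\lambda-1)r$ in the bidual. By the Hahn–Banach theorem its convex hull has distance at most $(\lambda-1)r$ from $0$. Convex combinations of the $K_\alpha$ have norm at most $\lambda$. Hence for every norm compact set $H\subset rB_{X^*}$ there is a compact operator $L_1$ with
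$$
(Id-L_1)^*H\subset\gamma rB_{X^*}.
$$
Apply this to the compact set $(Id-L_1)^*H$ to obtain $L_2$, and continue. The operator $K=Id-(Id-L_1)\cdots(Id-L_n)$ is compact, and $(Id-K)^*H\subset\gamma^nrB_{X^*}$. So $Id_{X^*}$ is a limit of adjoints of compact operators, uniformly on compact sets.

Suppose $X$ fails the metric compact approximation property. By separation there is a finite sum $\varphi$ of functionals $x\otimes x^*$ with $|\varphi(Id)|>\|\varphi|_{\mathcal K(X)}\|$. Since $X^*$ has the Radon–Nikodým property, $\mathcal K(X)^*$ is canonically a metric quotient of $X^{**}\widehat\otimes_\pi X^*$ [2, Th. 1]. Thus $\varphi$ agrees on $\mathcal K(X)$ with some $\psi=\sum x_n^{**}\otimes x_n^*$ for which $\sum\|x_n^{**}\|\,\|x_n^*\|<|\varphi(Id)|$. The preceding paragraph gives $\varphi(Id)=\psi(Id)$, a contradiction. $\square$

**Theorem 4.2.** *For a Banach space $X$ the following conditions are equivalent.*

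(i) *$\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$.*

(ii) *$X$ has $(M)$, contains no copy of $\ell_1$, and has the $\lambda$-bounded compact approximation property for some $\lambda<2$.*

*Proof.* With $\lambda=1$ this is [12, Th. 3.13], in the general form of [18]. So we need only show that (ii) implies the metric compact approximation property.

Every separable closed subspace of $X$ has $(M^*)$ by [12, Th. 3.6], and is therefore an $M$-ideal in its bidual [11, Prop. 2.3]. This last property is separably determined ([14]; see also [8, Sect. III.1]). Hence Lemma 4.1 applies. $\square$

To see that the bound is exact, we put a suitable norm on the Johnson–Schechtman space [10].

**Proposition 4.3.** *There is a closed subspace $X$ of $c_0$ which has a finite-dimensional decomposition with partial sum projections of norm at most $2$, and which fails the metric compact approximation property. Thus Theorem 4.2 is false for $\lambda=2$.*

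*Proof.* Let $Z\subset c_0$ be a closed subspace failing the compact approximation property (see [15, Sect. 2.d], [16, Sect. 1.g], [20]). Let $Z_1\subset Z_2\subset\cdots$ be finite-dimensional subspaces with dense union in $Z$, and let $Q_n$ be the projection of $c_0$ onto the first $n$ coordinates.

Let $X$ consist of all sequences $x=(z_n)$ with $z_n\in Z_n$ for which $qx=\lim z_n$ exists, and put
$$
\|x\|=\max\Big(\|qx\|,\ \sup_n\|z_n-Q_nqx\|\Big).
$$
This norm is equivalent to the complete norm $|x|=\sup\|z_n\|$. Since $z_n-Q_nqx\to0$, the space $X$ is isometric to a subspace of $c_0(c_0)=c_0$.

The finite-rank projections $P_mx=(z_1,\dots,z_m,z_m,z_m,\dots)$ satisfy $P_mP_k=P_{\min(m,k)}$ and converge pointwise to $Id$. Let $\|x\|\le1$ and $z=qx$. Then
$$
\|z_m\|\le\|Q_mz\|+\|z_m-Q_mz\|\le2.
$$
For $n\ge m$ we have $\|z_m-Q_nz_m\|\le\|z_m\|\le2$. For $n<m$,
$$
\|z_n-Q_nz_m\|=\|(z_n-Q_nz)-Q_n(z_m-Q_mz)\|\le2 .
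$$
Hence $\|P_m\|\le2$.

For $z\in Z_n$ let $\Lambda_nz=(0,\dots,0,z,z,\dots)$, with the first $z$ in position $n$. Then $\|\Lambda_nz\|=\|z\|$. Weak$^*$ limits along a free ultrafilter define a linear contraction on $\bigcup Z_n$. It extends to a contraction $\Lambda\colon Z\to X^{**}$ with $q^{**}\Lambda z=z$.

Suppose that compact contractions $K_\alpha$ on $X$ converge pointwise to $Id$. By (11) with $\lambda=1$ we may assume that $K_\alpha^*x^*\to x^*$ weakly for all $x^*$. Then $S_\alpha=qK_\alpha^{**}\Lambda$ is a compact contraction on $Z$, and
$$
\langle S_\alpha z,z^*\rangle=\langle\Lambda z,K_\alpha^*q^*z^*\rangle\to\langle\Lambda z,q^*z^*\rangle=\langle z,z^*\rangle .
$$
So a net of convex combinations of the $S_\alpha$ converges pointwise to $Id_Z$. This contradicts the choice of $Z$. $\square$

**Remark 4.4.** Let $X_1=(X,|\cdot|)$. Its decomposition is monotone, so every $T\colon X_1\to X$ is a pointwise limit of finite-rank operators of norm at most $\|T\|$. Since $X\subset c_0$, weak$^*$-null sequences in $X^*$ satisfy
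$$
\limsup\|y^*+y_n^*\|=\|y^*\|+\limsup\|y_n^*\|
$$
by [12, Th. 3.6]. Hence every contraction into $X$ has $(M^*)$. However, the formal identity $X_1\to X$ fails $(D)$, since otherwise $X$ would have the metric compact approximation property. So $\mathcal K(X_1,X)$ is not an $M$-ideal in $\mathcal L(X_1,X)$, and the domination in $(D)$ cannot be replaced by a bound on the operator norm.

## 5. Subspaces of $\ell_p$ and $c_0$ without the approximation property

The first lemma adapts the translation construction of Willis [21]. We use diagonal weights in order to stay inside $L_p$.

**Lemma 5.1.** *Let $1<p<\infty$, $p\ne2$. There are a closed subspace $W$ of $L_p$ and commuting compact contractions $R_n$ on $W$ such that:*

(a) *$R_n\to Id$ pointwise, and $\|(Id-R_n)R_m\|\le4^{-n}$ for $m<n$;*

(b) *$R_1$ does not factor through a space with the approximation property.*

*Proof.* Take a closed subspace $E\subset\ell_p$ without the approximation property ([15, Th. 2.d.6], [20]). By Grothendieck's criterion there are $x_n\in E$ and $x_n^*\in\ell_p^*$ with $\sum\|x_n\|<\infty$ and $\|x_n^*\|\to0$ such that
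$$
\sum\langle x_n,x_n^*\rangle=1,\qquad\sum\langle x,x_n^*\rangle x_n=0\quad(x\in E).
$$
Choose $N_1<N_2<\cdots$ so that the part of each $x_n^*$ beyond coordinate $N_j$ has norm at most $4^{-j}$. Put $w_k=1$ for $k\le N_1$ and $w_k=2^{-j}$ for $N_j<k\le N_{j+1}$. Then the vectors $y_n^*=(x_n^*(k)/w_k)_k$ are bounded in $\ell_p^*$.

Let $\Gamma^t$ be the diagonal operator $(w_k^t)$ on $\ell_p$, let $\Gamma=\Gamma^1$, and let $F=\overline{\Gamma E}$. The functional
$$
\tau(S)=\sum\langle Sx_n,y_n^*\rangle
$$
on $\mathcal L(E,F)$ is continuous for uniform convergence on compact sets. It vanishes on finite-rank operators, because $\sum\langle y,y_n^*\rangle x_n=0$ for $y\in\Gamma E$ and hence for $y\in F$. But $\tau(\Gamma|_E)=1$. So $\Gamma|_E\colon E\to F$ does not factor through a space with the approximation property.

The space $G=L_p([0,1];\ell_p)=\ell_p(L_p[0,1])$ is isometric to $L_p$. Let $W$ be the closure in $G$ of the functions $t\mapsto\Gamma^tf(t)$ with $f\in L_p([0,1];E)$. For $0\le s\le1$ define
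$$
(U_sg)(t)=\Gamma^sg(t-s)\quad(t\ge s),\qquad(U_sg)(t)=0\quad(t<s).
$$
These are commuting contractions that leave $W$ invariant and depend strongly continuously on $s$. Put
$$
R(h)=\frac1h\int_h^{2h}U_s\,ds\qquad(0<h\le\tfrac12).
$$
On the $k$-th summand $L_p[0,1]$ of $G$, the operator $R(h)$ is a convolution with a bounded kernel. It is compact there and has norm at most $w_k^h$. As $w_k\to0$, $R(h)$ is compact on $G$.

Since $R(h)\to Id$ uniformly on compact sets as $h\to0$, we can choose $h_n\downarrow0$ so that $R_n=R(h_n)|_W$ satisfies (a).

Define $A\colon E\to W$ and $B\colon W\to F$ by
$$
(Ax)(t)=\Gamma^tx,\qquad Bg=\int_0^1\Gamma^{1-t}g(t)\,dt.
$$
Then $BU_sA=(1-s)\Gamma|_E$. Hence $BR_1A=(1-\frac32h_1)\Gamma|_E$, which proves (b). $\square$

Following [12], we say that a space has $(m_p)$ if
$$
\limsup\|x+x_n\|=\big\|(\|x\|,\limsup\|x_n\|)\big\|_p
$$
for every $x$ and every weakly null sequence $(x_n)$. We use two results from [12, Ths. 5.4 and 4.5]. For $1<p<\infty$, $p\ne2$, a subspace of $L_p$ with $(m_p)$ is $(1+\varepsilon)$-isomorphic to a subspace of $\ell_p$ for every $\varepsilon>0$. A separable space with $(m_\infty)$ and no copy of $\ell_1$ embeds into $c_0$ in the same way.

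**Theorem 5.2.** *Each of the spaces $c_0$ and $\ell_p$, $1<p<\infty$, $p\ne2$, has a closed subspace $X$ that fails the approximation property and for which $\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$. In particular $X$ has the metric compact approximation property.*

*Proof.* Take $W$ and $(R_n)$ from Lemma 5.1; for $c_0$ use any admissible $p$. Let $X_0$ be the closed subspace of $\ell_p(W)$, respectively $c_0(W)$, consisting of the sequences $(g_n)_{n\ge0}$ with
$$
g_n=2^n(g_0-R_ng_0)\qquad(n\ge1).
$$
The coordinate map $\pi\colon X_0\to W$, $(g_n)\mapsto g_0$, is compact because $\|\pi-R_n\pi\|\le2^{-n}$. Hence all coordinate maps are compact. A weakly null sequence in $X_0$ therefore tends to $0$ in norm in each coordinate. It follows that $X_0$ has $(m_p)$, respectively $(m_\infty)$.

By (a), the formula
$$
J_mg=\big(R_mg,\ 2(Id-R_1)R_mg,\ 4(Id-R_2)R_mg,\dots\big)
$$
defines a bounded operator $J_m\colon W\to X_0$. Since the $R_n$ commute, the compact operator $J_m\pi$ acts by $(g_n)\mapsto(R_mg_n)$. So it is a contraction, and it tends pointwise to $Id$ as $m\to\infty$. Thus $X_0$ has the metric compact approximation property. On the other hand $R_1=\pi J_1$, so $X_0$ fails the approximation property by (b).

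Now $\ell_p(W)$ is isometric to a subspace of $L_p$, and $c_0(W)$ has a separable dual. By the results quoted above there is a subspace $X$ of $\ell_p$, respectively $c_0$, at Banach–Mazur distance less than $2$ from $X_0$. It fails the approximation property and satisfies condition (ii) of Theorem 4.2. $\square$

## 6. Operators into Hardy spaces and Schatten classes

Problems 7.3 and 7.4 of [12] ask whether (10) holds for $Y=c_p$ and for $Y=H_p$ when $1<p<2$.

**Proposition 6.1.** *Let $1<p<2$, and let $Y=H_p$ or $Y=c_p$. Then $\mathcal K(\ell_p,Y)$ is not an $M$-ideal in $\mathcal L(\ell_p,Y)$.*

*Proof.* We find $y\in Y$ and $T\colon\ell_p\to Y$ such that $\phi(t)=\|ty+Te_n\|^p$ is independent of $n$, $\phi(0)=\|T\|^p$, and $\phi'(0)\ne0$. Since $p>1$, (10) then fails for $ty$ when the real number $t$ is small and has the sign of $\phi'(0)$.

To estimate $\|T\|$ it is enough to consider finitely supported $a=(a_n)$ with $|a_n|\le1$ for all $n$ and $a_j=1$ for some $j$. For such $a$ put
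$$
s=\sum_{n\ne j}|a_n|^2,\qquad\sigma=\sum_{n\ne j}|a_n|^p .
$$
Then $s\le\sigma$ and $\|a\|_p^p=1+\sigma$. Below, $\delta>0$ is small and depends only on $p$.

*The Hardy space.* Let $g(z)=z+\delta z^2$ and $m=\|g\|_p^p\ge1$. Put $Te_n=g_n$, where $g_n(z)=g(z^{k_n})$ and the $k_n$ are distinct odd primes. Let $u=\sum_{n\ne j}a_ng_n$. Concavity of $t^{p/2}$ gives, on the unit circle,
$$
|g_j+u|^p\le|g_j|^p+\tfrac p2|g_j|^{p-2}\big(2\operatorname{Re}(\overline{g_j}u)+|u|^2\big).
$$
The function $|g_j|^{p-2}g_j$ has spectrum in $k_j\mathbb Z$, so it is orthogonal to $u$. Also $\|u\|_2^2=(1+\delta^2)s$. Hence
$$
\|Ta\|_p^p\le m+\tfrac p2(1-\delta)^{p-2}(1+\delta^2)\sigma\le m(1+\sigma)
$$
for small $\delta$. So $\|T\|^p=m$. For $y=1$ we have $\phi(t)=\|t+g\|_p^p$, and
$$
\phi'(0)=p\operatorname{Re}\int_{\mathbb T}|g|^{p-2}g=\tfrac12p(p-2)\delta+O(\delta^2)\ne0 .
$$

*The Schatten class.* Let $e_{kl}$, $k,l\ge0$, be the matrix units, and put $Te_n=z_n=e_{0n}+e_{n0}+\delta e_{nn}$ for $n\ge1$. The nonzero eigenvalues of $z_n$ are $\rho$ and $-1/\rho$, where $\rho>1$ and $\rho-1/\rho=\delta$. Thus $m=\|z_n\|_p^p=\rho^p+\rho^{-p}\ge2$.

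Columns $0$ and $j$ of $Ta$ form the matrix $b=z_j+\sum_{n\ne j}a_ne_{n0}$, and $b^*b=z_j^2+se_{00}$. The function $H\mapsto\operatorname{tr}H^{p/2}$ is concave on positive definite $2\times2$ matrices. Its tangent at $z_j^2$ gives
$$
\|b\|_p^p\le m+\tfrac p2\rho^{2-p}s .
$$
For $p\le2$, the function $\|\cdot\|_p^p$ is subadditive on matrices supported on disjoint sets of columns [12, proof of Prop. 2.6(a)]. For $n\ne0,j$, column $n$ of $Ta$ has norm $|a_n|(1+\delta^2)^{1/2}$. Therefore
$$
\|Ta\|_p^p\le m+\big(\tfrac p2\rho^{2-p}+(1+\delta^2)^{p/2}\big)\sigma .
$$
The coefficient of $\sigma$ tends to $1+p/2<2$ as $\delta\to0$, so $\|T\|^p=m$ for small $\delta$.

For $y=e_{00}$, $\phi(t)$ is the $p$-th power of the $c_p$-norm of $\begin{pmatrix}t&1\\1&\delta\end{pmatrix}$. At $t=0$ the eigenvectors are $(1,\rho)$ and $(\rho,-1)$. Differentiating the two simple eigenvalues gives
$$
\phi'(0)=p\,\frac{\rho^{p-1}-\rho^{3-p}}{1+\rho^2}\ne0 .\qquad\square
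$$

## 7. Open questions

In both problems assume that every contraction from $X$ to $Y$ has $(M^*)$.

**Problem 7.1.** Suppose that, for some $\lambda<2$, every operator satisfies Definition 3.1 with $\lambda\|Tx\|$ in place of $\|Tx\|$. Must $\mathcal K(X,Y)$ be an $M$-ideal in $\mathcal L(X,Y)$? Section 4 gives a positive answer for $X=Y$.

**Problem 7.2.** Suppose that for every $T$ there is a bounded net of compact operators with $K_\alpha^*\to T^*$ pointwise. Must $\mathcal K(X,Y)$ be an $M$-ideal in $\mathcal L(X,Y)$? If the nets can be taken to be sequences, (3) follows by dominated convergence.
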